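\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amsthm,amssymb}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vN}{\mathsf{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ol}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Fact}{Fact}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{notation}{Notation}

\title{Model theory of the field of $p$-adic numbers expanded by a linear group.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
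\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated subgroup of $GL_n(\Qp)$ that is not virtually diagonalisable. We prove that $(\Qp,\Gamma)$ defines the ring of integers if $\Gamma$ is free, hyperbolic or acylindrically hyperbolic, whatever the embedding. The same holds if $\Gamma$ is discrete, is virtually solvable or has algebraic traces, and for every such $\Gamma$ when $n=2$. The proof uses a general criterion: an expansion of $\Qp$ defines $\Z$ as soon as it has a definable family of finite sets that are arbitrarily dense in $\Zp$.
\end{abstract}

\par A field with a good model theory often keeps it when a multiplicative subgroup is named. This is so for $(\R,2^\Z)$ \cite{vdD} and for $(\R,2^\Z3^\Z)$ \cite{DG}. In the $p$-adic setting, N. Mariaule \cite{M1} axiomatised $(\Qp,G)$ for finitely generated $G<\Qp^*$. He proved that the theory is NIP when $G<1+p\Zp$ or $G=p^\Z$, and K. Okura \cite{Okura} has since shown that $(\Qp,p^\Z)$ is distal.

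\par It is natural to ask how far this phenomenon extends. Over the reals there are general criteria for the definability of $\Z$, due to P. Hieronymi \cite{H} and to Hieronymi and C. Miller \cite{HM}. Hieronymi, E. Walsberg and S. Xu \cite{HWX} proved that a \emph{discrete} subgroup of $GL_n(\C)$ that is not virtually abelian defines $\Z$ over the real field. Over $\Qp$, the closest result is in \cite{M2}: two multiplicatively independent integers of positive valuation give a structure $(\Qp,\alpha^\Z,\beta^\Z)$ that interprets arithmetic.

\par This paper treats finitely generated subgroups $\Gamma$ of $GL_n(\Qp)$, discrete or not. The main case is that of dense subgroups of compact groups, the non-commutative counterparts of the dense groups of \cite{M1}. We show for instance that \emph{every} finitely generated non-abelian free subgroup of $GL_n(\Qp)$ defines $\Z$, even if its generators are generic. The group alone is stable \cite{Sela}, so arithmetic comes from its interaction with the field.

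\par In section \ref{finite} we prove the criterion on finite sets stated in the abstract. The real criteria rely on the order of $\R$, and the work here is to construct a definable order on finite sets. In section \ref{abelian} we study definable abelian groups. In particular, we recover $\Z$ from a definable family of rank one groups whose direction varies. This deals with simple groups of rank at least two. In rank one the direction need not vary, and in section \ref{SL2} we use instead a symmetry of two-generated subgroups of $SL_2$ to produce large finite sets. The main theorem is proved in section \ref{main}. In section \ref{applications} we apply it to hyperbolic groups, and we classify the expansions by finitely generated discrete groups.

\par The theorem stops short of covering all groups that are not virtually diagonalisable. The last remark describes the case left open, of which we know no example.

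\begin{notation}
Definable means definable with parameters, and $\M$ is an expansion of the field $\Qp$. We say that $\M$ \emph{defines $\Z$} if the subring $\Z$ of $\Qp$ is definable. Such a structure is undecidable and not NIP. We use the value group as a sort, and write $\vN$ for its non-negative part to distinguish it from $\N\subset\Qp$.

The letter $L$ denotes a finite extension of $\Qp$, made definable by the choice of a basis. Its valuation is $v$, its valuation ring is $\Ol$, and $U=1+p^2\Ol$. The logarithm is an isometric isomorphism from $U$ to $p^2\Ol$. As $L$ has finitely many extensions of each degree, a single finite extension contains the eigenvalues of all elements of $GL_n(L)$.

Diagonalisable means diagonalisable over $\overline{\Q}_p$. A \emph{simple group} is a connected, absolutely simple algebraic group of adjoint type, embedded in some $GL_m$ by its adjoint representation.
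\end{notation}

\section{Definable families of finite sets}\label{finite}

A subset of $\Zp$ is \emph{$k$-dense} if it meets every coset of $p^k\Zp$.

\begin{theorem}\label{criterion}
Let $\mathcal{E}$ be a family of finite subsets of $\Zp$, definable in $\M$. If $\mathcal{E}$ has a $k$-dense member for every $k$, then $\M$ defines $\Z$.
\end{theorem}

Nothing is assumed on the size or the shape of the members of $\mathcal{E}$. This matters in section \ref{SL2}, where we will know some points of our sets but not all of them.

Fix such a family. For nonempty $E\in\mathcal{E}$ and $w\in\Zp$, put $d_E(w)=\max_{e\in E}v(w-e)$. Let $\mathcal{F}$ be the definable family of functions
$$\Zp\rightarrow\vN\cup\{\infty\}:x\longmapsto d_E(P(x)),$$
where $P\in\Zp[X]$ has degree at most $3$. We first show that these can be used as hash functions. The entropy argument is in the spirit of \cite{Tao}. Two probability measures are \emph{$\varepsilon$-close} if they differ by at most $\varepsilon$ on each event.

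\begin{lemma}\label{hash}
Let $X\subset\Zp$ be finite and $\varepsilon>0$. There are a probability measure $\nu$ on $\vN$ and a random element $h$ of $\mathcal{F}$ such that
\begin{enumerate}[(i)]
\item $\nu[n+1,\infty)\geq\nu[n,\infty)/p$ for all $n$;
\item for $r\leq4$ and distinct $x_1,\dots,x_r\in X$, the law of $(h(x_1),\dots,h(x_r))$ is $\varepsilon$-close to $\nu^{\otimes r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $|X|\geq4$. Take $j\geq1$ at least the valuation of the Vandermonde determinant of any four distinct points of $X$. Put $\eta=2(\varepsilon/4)^2p^{-j}$.

Let $E\in\mathcal{E}$ be $k$-dense, let $w$ be Haar distributed in $\Zp$, and put $d=d_E(w)$. The mean $\bar d$ of $d$ is at least $k$. It is finite since $\Pr(d\geq n)\leq|E|p^{-n}$. The geometric law maximises entropy for a given mean, so the entropy of $d$ is at most $1+\log(1+\bar d)$.

For a ball $B=b+p^m\Zp$, let $\nu_B$ be the law of $d$ given $w\in B$. Let $I(B)$ be the mutual information between $d$ and $w\bmod p^{m+j}$, given $w\in B$. By the chain rule,
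$$\sum_{i\geq0}\mathbb{E}\,I(w+p^{ij}\Zp)\leq1+\log(1+\bar d).$$
The ball $w+p^{ij}\Zp$ meets $E$ whenever $ij\leq d$. So if $I(B)\geq\eta$ for every ball meeting $E$, the left side is at least $\eta\bar d/j$. This is impossible for large $k$.

We can therefore fix $E$ and a ball $B=b+p^m\Zp$ meeting $E$ with $I(B)<\eta$. Put $\nu=\nu_B$. The number $I(B)$ is the average of the relative entropies of $\nu_{B'}$ with respect to $\nu$, over the $p^j$ cosets $B'$ of $p^{m+j}\Zp$ in $B$. By Pinsker's inequality, each $\nu_{B'}$ is $\varepsilon/4$-close to $\nu$.

If $n<m$, both tails in (i) are $1$. If $n\geq m$, the set $\{w\in B: d_E(w)\geq n\}$ is a union of cosets of $p^n\Zp$ that meet $E$. Each of them contains a coset of $p^{n+1}\Zp$ that meets $E$. This proves (i).

Let $h(x)=d_E(b+p^mQ(x))$, where $Q$ has degree at most $3$ and independent Haar distributed coefficients. For distinct $x_1,\dots,x_4\in X$, the vector $(Q(x_i))_i$ is Haar distributed in a subgroup of $\Zp^4$ containing $p^j\Zp^4$. Given its class modulo $p^j$, the $h(x_i)$ are independent with laws of the form $\nu_{B'}$. This proves (ii).
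\end{proof}

The next step is the isolation argument of Valiant and Vazirani \cite{VV}.

\begin{lemma}\label{comb}
There is a definable family of finite subsets of $\Zp\setminus\{0\}$, of unbounded size, on each of which $v$ is injective.
\end{lemma}
\begin{proof}
For $E\in\mathcal{E}$ and $h\in\mathcal{F}$, let $T(E,h)$ be the set of nonzero $x\in E$ such that $h(x)>h(x')$ for every other $x'\in E$ of the same valuation. Clearly $v$ is injective on $T(E,h)$.

Let $E$ be $k$-dense. Apply Lemma \ref{hash} to $X=E$ and $\varepsilon=1/(20p|E|^2)$. Fix $i<k$, and let $N\geq1$ be the number of points of $E$ of valuation $i$. Let $n$ be least such that $q:=\nu[n,\infty)\leq1/(2N)$. By (i), $q>1/(2pN)$. By (ii), the probability that exactly one of these $N$ points satisfies $h(x)\geq n$ is at least
$$Nq-N^2q^2-N^2\varepsilon\geq\frac1{4p}-\frac1{20p}=\frac1{5p}.$$
So the expected size of $T(E,h)$ is at least $k/(5p)$.
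\end{proof}

\begin{lemma}\label{order}
There is a definable family of binary relations such that every finite $X\subset\Zp$ is linearly ordered by one of them.
\end{lemma}
\begin{proof}
Take $T$ in the family of Lemma \ref{comb}, $\theta\in\Zp$ and $h\in\mathcal{F}$. The set $T$ is ordered by $v$. Compare $x$ and $x'$ by comparing lexicographically the words $(h(x+\theta t))_{t\in T}$ and $(h(x'+\theta t))_{t\in T}$. These relations form a definable family. It remains to choose the parameters so that the points of $X$ have distinct words.

Choose $T$ large and $\varepsilon\leq1/(2p)$ small, so that $4p^2(|T|^{-1}+3\varepsilon)<|X|^{-2}$. Choose $\theta$ such that $(x,t)\mapsto x+\theta t$ is injective on $X\times T$, and apply Lemma \ref{hash} to its image. By (i), $\nu\{n\}\leq1-1/p$ for all $n$. Hence $\rho:=1-\sum_n\nu\{n\}^2\geq1/p$.

Fix $x\neq x'$ in $X$. By (ii), the events $h(x+\theta t)\neq h(x'+\theta t)$, for $t\in T$, have probability at least $\rho-\varepsilon\geq1/(2p)$ and pairwise covariance at most $3\varepsilon$. By Chebyshev's inequality, the probability that none of them occurs is at most $4p^2(|T|^{-1}+3\varepsilon)$. A union bound over the pairs $x,x'$ gives the required $h$.
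\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
A \emph{$k$-frame} is a $k$-dense $E\in\mathcal{E}$ together with a linear order on $E$ from the family of Lemma \ref{order}. Frames exist for every $k$, and the notion is definable uniformly in $k\in\vN$.

Fix a $k$-frame. For $n<k$, order the $p$ cosets of $p^{n+1}\Zp$ inside a coset of $p^n\Zp$ by comparing their least points in $E$. For $c\in\Zp$, let $r_n(c)\in\{0,\dots,p-1\}$ be the position of $c+p^{n+1}\Zp$ in this order. Then $c\mapsto(r_n(c))_{n<k}$ induces a bijection from $\Zp/p^k\Zp$ to $\{0,\dots,p-1\}^k$.

In particular, as $k$, the frame and $c$ vary, the sets $\{n<k: r_n(c)=0\}$ are exactly the finite subsets of $\vN$. So we can quantify over these subsets. This defines divisibility on $\vN$, through finite arithmetic progressions. It then defines squaring, by $n^2+n=\mathrm{lcm}(n,n+1)$, and so multiplication. Thus every arithmetical relation on $\vN$ is definable, and we can quantify over finite sequences in $\vN$.

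It follows that $R(c)=\sum_{n<k}r_n(c)p^n\in\vN$ is definable, uniformly in the frame. Note that $R(c)=R(c')$ iff $c\equiv c'\bmod p^k$. For $c\in\Zp$ and $n,k\in\vN$, consider the following first-order condition: there are a $k$-frame and a sequence $u_0,\dots,u_n$ in $\vN$ such that
$$u_0=R(0),\qquad u_n=R(c),\qquad\forall i<n\ \exists c'\in\Zp\ \big(u_i=R(c')\wedge u_{i+1}=R(c'+1)\big).$$
It holds iff $c$ is congruent to the integer $n$ modulo $p^k$. Hence $c\in\N$ iff there is $n$ for which it holds for all $k$.
\end{proof}

\begin{cor}\label{analytic}
Let $\phi:\Zp\rightarrow L$ be a nonconstant function given by a convergent power series. Assume that a definable family of finite subsets of $L$ has, for each $N$, a member containing $\phi(1),\dots,\phi(N)$. Then $\M$ defines $\Z$.
\end{cor}
\begin{proof}
Take a $\Qp$-linear form $\ell$ on $L$ such that $\ell\circ\phi$ is nonconstant. Its derivative is nonzero somewhere, so its image contains a ball $B$. The positive integers are dense in $\Zp$, so the values $\ell(\phi(j))$ are dense in $B$. Apply $\ell$ to the members of the family, intersect with $B$, and rescale $B$ to $\Zp$. Theorem \ref{criterion} now applies.
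\end{proof}

\section{Definable abelian groups}\label{abelian}

\begin{Fact}[J. Robinson \cite{Rob}, B. Poonen \cite{Poonen}]\label{robinson}
The ring $\Z$ is definable in every finitely generated field of characteristic zero.
\end{Fact}

Robinson treats number fields, and Poonen defines the field of algebraic elements inside a finitely generated field.

\begin{lemma}\label{semisimple}
Let $\Gamma<GL_n(L)$ be finitely generated and definable in $\M$. If $\M$ does not define $\Z$, every element of $\Gamma$ is diagonalisable.
\end{lemma}
\begin{proof}
Let $F$ be the finitely generated field generated by the entries of $\Gamma$. Suppose that $g\in\Gamma$ has unipotent part $\exp N\neq1$. The Zariski closure $Z$ of $\langle g\rangle$ is the direct product of a diagonalisable group and of the one-parameter group $t\mapsto\exp(tN)$.

Let $A$ be the set of $t$ such that $\exp(tN)$ is the unipotent part of an element of $\Gamma\cap Z$. This is a definable additive group containing $1$. It is contained in $F$, because the Jordan decomposition of an element of $GL_n(F)$ takes place over $F$. So $\{c\in L: cA\subset A\}$ is a definable subring of $F$. Its field of fractions is definable and finitely generated, and Fact \ref{robinson} gives a contradiction.
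\end{proof}

Let $P_L$ be the set of $\mu\in L^*$ such that the map $k\mapsto\mu^k$, from the value group of $\Qp$ to $L$, is definable in $\M$. This is a group. By Euclidean division, if $\mu\in L^*$ and $\mu^N\in P_L$ for some $N\geq1$, then $\mu\in P_L$. In particular $P_L$ contains the roots of unity of $L$.

\begin{lemma}\label{indexed}
\begin{enumerate}[(i)]
\item If $\M$ does not define $\Z$, then $P_L$ is finitely generated of rank at most one, and $P_L\cap\Ol^\times$ is finite.
\item If $A<(L^*)^m$ is definable and $A\cap U^m=\{1\}$, then $A\subset P_L^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $1\neq u\in P_L\cap U$. The sets $\{u^k:0\leq k\leq n\}$, for $n\in\vN$, form a definable family, and Corollary \ref{analytic} applies to $\phi(t)=u^t$. So $P_L\cap U$ is trivial, and $P_L\cap\Ol^\times$ embeds in the finite group $\Ol^\times/U$. The quotient of $P_L$ by this subgroup embeds in the value group of $L$.

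(ii) The coordinatewise valuation has finite kernel on $A$, say of order $N$. So it is injective on the group $A^{[N]}$ of $N$th powers. For $a\in A$, the element $a^{Nk}$ is therefore the only element of $A^{[N]}$ of valuation $k\,v(a^N)$. Hence the coordinates of $a^N$, and so those of $a$, are in $P_L$.
\end{proof}

It is observed in \cite[section 4]{M1} that the exponential and the group $(1+p)^\Z$ together define $\Z$. The next lemma obtains a map $t\mapsto z^t$ from the groups themselves, by differentiating a family.

\begin{lemma}\label{moving}
Let $\mathcal{H}$ be a definable family of subgroups of $U^m$. Let $z,z_1,z_2,\dots$ be elements of $U^m\setminus\{1\}$, each contained in a member of $\mathcal{H}$ of rank one. Assume that $z_k\rightarrow z$ and that $\log z_k\notin\Qp\log z$ for all $k$. Then $\M$ defines $\Z$.
\end{lemma}
\begin{proof}
We use the maximum norm, for which multiplication by an element of $U^m$ is an isometry. For $y\in U^m$ and $t\in\Zp$, let $\Psi(y,t)$ be the following first-order condition: for every $H'\in\mathcal{H}$ and every $z'$ in its closure $\overline{H'}$,
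$$\dist\big(y(1+te),\overline{H'}\big)\leq|e|^2,\qquad\text{where }e=z'/z-1.$$
The binomial series gives $|(1+e)^t-(1+te)|\leq|e|^2$. Also $z'^{\,t}\in\overline{H'}$. So the displayed inequality is equivalent to $\dist(yz^{-t},\overline{H'})\leq|z'-z|^2$, and $\Psi(y,t)$ says that
$$\dist\big(yz^{-t},\overline{H'}\big)\leq\dist\big(z,\overline{H'}\big)^2\quad\text{for all }H'\in\mathcal{H}.\qquad(*)$$
In particular $\Psi(z^t,t)$ holds.

Let $H\ni z$ and $H_k\ni z_k$ be members of rank one. Put $\ell_k=\Qp\log z_k$ and $\delta_k=\dist(\log z,\ell_k)$. Then $\delta_k>0$ and $\delta_k\rightarrow0$. We have
$$\Zp\log z_k\subset\log\overline{H_k}\subset\ell_k.$$
For large $k$, a point of $\ell_k$ nearest to $\log z$ has norm $|\log z|=|\log z_k|$, so it lies in $\Zp\log z_k$. Hence $\dist(z,\overline{H_k})=\delta_k$.

Suppose that $y\in H$ and that $\Psi(y,t)$ holds. Then $\log y=s\log z$ with $s\in\Q$. Taking $H'=H_k$ in $(*)$, we get $|s-t|\delta_k\leq\delta_k^2$ for all large $k$. So $t=s$.

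Thus the definable set $\{t\in\Zp:\exists y\in H\ \Psi(y,t)\}$ lies between $\Z$ and $\Q$. Taking quotients defines $\Q$, and we conclude by Fact \ref{robinson}.
\end{proof}

\section{Non-discrete subgroups of $SL_2$}\label{SL2}

\begin{lemma}\label{neighbourhood}
Let $S$ be $SL_2$ or a simple group. If $\Delta<S(L)$ is Zariski dense and not discrete, every neighbourhood of $1$ in $\Delta$ is Zariski dense in $S$.
\end{lemma}
\begin{proof}
The groups $\Delta_i=\Delta\cap(1+p^iM_m(\Ol))$ are infinite, and their Zariski closures are eventually constant. Every $\Delta$-conjugate of $\Delta_i$ contains some $\Delta_{i'}$. So the limit is normalised by $\Delta$. It is therefore an infinite normal algebraic subgroup of $S$, that is, $S$ itself.
\end{proof}

The next proof combines the iteration $x\mapsto xax^{-1}$ of J{\o}rgensen \cite{Jor} with the kind of symmetry behind Horowitz's examples of non-conjugate words with the same trace \cite{Hor}. Finiteness comes from the following classical results.

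\begin{Fact}[Roquette, Lang; see {\cite[chapters 2 and 8]{Lang}}]\label{lang}
The unit group of a domain that is finitely generated as a ring is finitely generated. In characteristic zero, an irreducible curve in $\mathbb{G}_m^2$ with infinitely many points in a finitely generated group satisfies an equation $X^iY^j=c$ with $(i,j)\neq(0,0)$.
\end{Fact}

\begin{prop}\label{rankone}
Let $\Delta<PGL_2(L)$ be definable in $\M$, Zariski dense and not discrete. Assume that the entries of its adjoint matrices lie in a finitely generated ring. Then $\M$ defines $\Z$.
\end{prop}
\begin{proof}
Replace $\Delta$ by its preimage in $SL_2(L)$. The image of $SL_2(L)$ in $PGL_2(L)$ is open of finite index, so $\Delta$ is still Zariski dense and not discrete. By Lemma \ref{neighbourhood}, it has elements close to $1$ with trace different from $2$. After extending $L$ and conjugating, we may assume that it contains
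$$a=\mathrm{diag}(\lambda,\lambda^{-1}),\qquad\lambda\in U\setminus\{1\}.$$
Every product of two entries of a matrix of $SL_2$ is a fixed affine combination of the entries of its adjoint matrix. So there is a finitely generated ring $R\subset L$ containing $y_{ij}y_{kl}$ for all $y\in\Delta$.

Put $\Delta_0=\Delta\cap(1+p^2M_2(\Ol))$ and $\mu=\lambda-\lambda^{-1}$. For $x\in\Delta_0$, let $z(x)=x_{12}x_{21}$ and $x^+=xax^{-1}\in\Delta_0$. With $z=z(x)$, we have
$$x^+=\begin{pmatrix}\lambda+\mu z&-\mu x_{11}x_{12}\\ \mu x_{21}x_{22}&\lambda^{-1}-\mu z\end{pmatrix},\qquad
x^{-1}ax=\begin{pmatrix}\lambda+\mu z&\mu x_{12}x_{22}\\ -\mu x_{11}x_{21}&\lambda^{-1}-\mu z\end{pmatrix}.$$
So $z(x^+)=f(z)$ and $-x^+_{22}/x^+_{11}=M(z)$, where
$$f(Z)=-\mu^2Z(1+Z),\qquad M(Z)=\frac{\mu Z-\lambda^{-1}}{\mu Z+\lambda}.$$
The function $M$ has degree one, since $\lambda^2\neq\pm1$.

\medskip
\emph{Step 1: a family of finite sets.} Let $\tau_s=\mathrm{diag}(s,1)$. For $y\in\Delta_0$ with $z(y)\neq0$, put
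\begin{align*}
D(y)&=\{s\in L^*:\tau_sy\tau_s^{-1}\in\Delta\},\\
E(y)&=\{z\in L: M(z)\in D(y)\text{ and }M(f(z))\in D(y)\}.
\end{align*}
If $s\in D(y)$, then $sy_{11}y_{12}$ and $s^{-1}y_{11}y_{21}$ are in $R$. So $D(y)$ consists of units of the ring $R[(y_{11}y_{12})^{-1},(y_{11}y_{21})^{-1}]$.

If $E(y)$ were infinite, Fact \ref{lang} would make $M^i\cdot(M\circ f)^j$ constant, necessarily with $ij\neq0$. Then the zeros and poles of $M$ and those of $M\circ f$ would form the same set. For $M$ this set has two elements. For $M\circ f$ it has at least three, as $f$ has a single finite critical value. So $E(y)$ is finite.

\medskip
\emph{Step 2: points of $E(y)$.} Let $x\in\Delta_0$ and $s=-x_{22}/x_{11}$. By the formulas above, conjugation by $\tau_s$ fixes $a$ and sends $x^+$ to $x^{-1}ax$. It therefore maps $\langle a,x^+\rangle$ into $\Delta$. Apply this to $x^+$ and to $x^{++}$ in place of $x$. Since $\langle a,x^{+++}\rangle\subset\langle a,x^{++}\rangle$, we obtain
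$$y\in\langle a,x^{+++}\rangle,\ z(y)\neq0\quad\Longrightarrow\quad z(x)\in E(y).$$

\emph{Step 3: density.} By Lemma \ref{neighbourhood}, there is $x_1\in\Delta_0$ with $z(x_1)\neq0$. Define
$$w_j=x_j^{+++},\qquad x_{j+1}=w_ja^jw_j^{-1}.$$
Let $F$ be the fourth iterate of $f$. The formula for $x^+$, with $a^j$ in place of $a$, gives
$$\mu^2z(x_{j+1})=(\lambda^j-\lambda^{-j})^2F(z(x_j)).$$
As $1+z(x)\neq0$ on $\Delta_0$, all the $z(x_j)$, $z(w_j)$ and $F(z(x_j))$ are nonzero. The groups $\langle a,w_j\rangle$ decrease with $j$. So by Step 2, $E(w_{N+1})$ contains $z(x_1),\dots,z(x_{N+1})$. Now the sets
$$\{\mu^2z'/F(z):z,z'\in E(y),\ F(z)\neq0\}$$
form a definable family of finite sets. The member with $y=w_{N+1}$ contains $(\lambda^j-\lambda^{-j})^2$ for $j=1,\dots,N$. We conclude by Corollary \ref{analytic}.
\end{proof}

\section{Expansion of $\Qp$ by a linear group}\label{main}

\begin{theorem}\label{maintheorem}
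Let $\Gamma<GL_n(L)$ be finitely generated and not virtually diagonalisable. Then $(\Qp,\Gamma)$ defines $\Z$ if one of the following holds:
\begin{enumerate}[(a)]
\item $\Gamma$ has a non-diagonalisable element, or is virtually solvable;
\item $\Gamma$ is discrete;
\item the traces of the elements of $\Gamma$ are algebraic over $\Q$;
\item the identity component of the Zariski closure of $\Gamma$ maps onto $PGL_2$ over $\overline{\Q}_p$;
\item $\Gamma$ has a non-abelian free subgroup $\Phi$, no nontrivial element of which lies in a subgroup of $\Gamma$ isomorphic to $\Z^2$.
\end{enumerate}
\end{theorem}

We use the Tits alternative \cite{Tits}: a finitely generated linear group is virtually solvable or has a non-abelian free subgroup. We also need the following result.

\begin{Fact}[Prasad and Rapinchuk {\cite[Theorem 9.6]{PR}}]\label{generic}
Let $S$ be a simple group over a finitely generated field $K$ of characteristic zero. Every finitely generated Zariski dense subgroup of $S(K)$ has a regular semisimple element of infinite order whose maximal torus $T$ is generic, i.e.\ the image of the Galois group of $K$ in the automorphisms of the character group of $T$ contains the Weyl group.
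\end{Fact}

Such a torus has no nontrivial $K$-split subtorus, so this element has an eigenvalue outside $K$. Hence the eigenvalues of a finitely generated Zariski dense subgroup of a simple group never lie in a finitely generated field.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Assume that $\M=(\Qp,\Gamma)$ does not define $\Z$. By Lemma \ref{semisimple}, all elements of $\Gamma$ are diagonalisable. Let $G$ be the identity component of the Zariski closure of $\Gamma$.

\medskip
(a) If $G$ is solvable, its commutator subgroup is unipotent. Then $\Gamma\cap G$ is abelian, and so diagonalisable, against the hypothesis. This proves (a).

In the other cases we may thus assume that $G$ is not solvable. So there is a surjective homomorphism $\pi:G\rightarrow S\subset GL_m$ onto a simple group. The group $\Delta=\pi(\Gamma\cap G)$ is definable, finitely generated and Zariski dense in $S$. For $g\in\Gamma\cap G$, restrict $\pi$ to the Zariski closure of $\langle g\rangle$. This shows that $\pi(g)$ is diagonalisable, and that its eigenvalues lie in the group generated by those of $g$. Enlarge $L$ so that $\pi$ is defined over $L$ and $L$ contains all eigenvalues of elements of $\Gamma$.

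\medskip
(b) Let $g\in\Gamma$ and choose a basis in which it is diagonal. The elements of $\Gamma$ that are diagonal in this basis form a definable discrete group $A<(L^*)^n$. As $U^n$ is compact and torsion-free, $A\cap U^n$ is trivial. By Lemma \ref{indexed}, the eigenvalues of $g$ lie in the finitely generated group $P_L$. The same is then true of all elements of $\Delta$, which contradicts Fact \ref{generic}.

\medskip
(c) The eigenvalues of the elements of $\Gamma$ are algebraic. So the definable set $X=\tr\Delta$ consists of algebraic numbers. By Burnside's theorem, $\Delta$ contains a basis $(b_i)$ of $M_m(L)$. The map $\tau(\gamma)=(\tr\gamma b_i)_i$ is injective.

Let $s$ belong to a finite symmetric generating set of $\Delta$, and write $sb_i=\sum_jc_{ij}(s)b_j$. The $c_{ij}(s)$ are algebraic because the trace form is nondegenerate, and $\tau(\gamma s)=c(s)\tau(\gamma)$. Hence $X$ lies in a number field $K\subset L$.

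For $N\geq1$, let $X_N\subset X$ be the set of coordinates of the $\tau(\gamma)$ with $\gamma$ of word length at most $N$. There is an integer $C$ such that the elements of $C^NX_N$ are algebraic integers whose conjugates have absolute value at most $C^{2N}$. On the other hand $\Delta$ contains a non-abelian free group, so $|X_N|\geq c^N$ for some $c>1$ and all large $N$. For $\xi\in K^r$, consider
$$\sigma_\xi:X^r\rightarrow K:x\longmapsto\sum_i\xi_ix_i.$$
Counting lattice points gives $|\sigma_\xi(X_N^r)|=O_\xi(C^{2N[K:\Q]})$. So no $\sigma_\xi$ is injective once $c^r>C^{2[K:\Q]}$.

We finish with a maximality argument of the kind used by Edgar and Miller \cite{EM}. Take $r$ maximal such that some $\sigma_\xi$ is injective. For $\eta\in K$, the map $\sigma_{(\xi,\eta)}$ is not injective, so
$$\eta=\frac{\sigma_\xi(x)-\sigma_\xi(x')}{u'-u}\qquad\text{for some }x,x'\in X^r\text{ and }u\neq u'\text{ in }X.$$
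Conversely every such quotient lies in $K$. So $K$ is definable, and Fact \ref{robinson} gives a contradiction.

\medskip
(d) Take $S=PGL_2$. By (b), applied to $\Delta$, this group is not discrete. So Proposition \ref{rankone} applies.

\medskip
(e) We may assume that $\Phi$ is finitely generated with connected Zariski closure. Now let $G$ denote this closure. It is not solvable, so we can choose $\pi:G\rightarrow S\subset GL_m$ and $L$ as before.

For $g\in\Gamma\cap G$ and a basis $b$ of $L^m$, let $A(g,b)<(L^*)^m$ be the group of those $\pi(h)$ that are diagonal in $b$, where $h\in\Gamma\cap G$ commutes with $g$. These groups form a definable family. Suppose that $1\neq g\in\Phi$. If $h\in\Gamma$ commutes with $g$, then $\langle g,h\rangle$ is not isomorphic to $\Z^2$, so a nonzero power of $h$ lies in $\langle g\rangle$. Hence $A(g,b)$ has rank at most one. It contains $\pi(g)$ if $b$ diagonalises $\pi(g)$. There are three cases.

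\par 1. \emph{$\pi(\Phi)$ is discrete.} Let $g\in\Phi$. If $\pi(g)$ has finite order, its eigenvalues are in $P_L$. Otherwise it has an eigenvalue of nonzero valuation. Let $b$ diagonalise $\pi(g)$. As $A(g,b)$ has rank one, its intersection with $U^m$ is torsion, hence trivial. By Lemma \ref{indexed}, the eigenvalues of $\pi(g)$ are again in $P_L$. This contradicts Fact \ref{generic}.

\par 2. \emph{$\pi(\Phi)$ is not discrete and $S$ has rank one.} After extending $L$, we have $S=PGL_2$. The group $\pi(\Gamma\cap G)$ is definable, Zariski dense and not discrete. Its entries lie in a finitely generated ring, since those of $\Gamma$ do. So Proposition \ref{rankone} applies.

\par 3. \emph{$\pi(\Phi)$ is not discrete and $S$ has rank at least two.} Put $\Phi_0=\pi(\Phi)\cap(1+p^2M_m(\Ol))$. Its closure is an infinite compact Lie group over $\Qp$. Its Lie algebra $\mathfrak{l}$ is a nonzero $\Qp$-subspace of the Lie algebra $\mathfrak{s}$ of $S$. The $L$-span of $\mathfrak{l}$ is invariant under $\Phi_0$, which is Zariski dense by Lemma \ref{neighbourhood}. So this span is $\mathfrak{s}$, and every nonempty open subset of $\mathfrak{l}$ is Zariski dense in $\mathfrak{s}$.

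The set $\log\Phi_0$ is dense in an open neighbourhood $O$ of $0$ in $\mathfrak{l}$. Take $\gamma\in\Phi_0\setminus\{1\}$ with $\log\gamma\in O$. Let $z\in U^m\setminus\{1\}$ list its eigenvalues. Let $V$ be the set of elements of $\mathfrak{s}$ whose list of eigenvalues is, up to order, a scalar multiple of $\log z$. The map from roots to coefficients of a monic polynomial is finite, so $V$ is Zariski closed. It meets a Cartan subalgebra in a finite union of lines, so $V\neq\mathfrak{s}$.

Hence $O\setminus V$ is open and dense in $O$, and there are $\gamma_k\in\Phi_0$ with $\gamma_k\rightarrow\gamma$ and $\log\gamma_k\notin V$. By continuity of roots, we can list the eigenvalues of $\gamma_k$ as $z_k\in U^m$ with $z_k\rightarrow z$. Then $\log z_k\notin\Qp\log z$. Each of $z,z_1,z_2,\dots$ lies in a group $A(g,b)\cap U^m$ of rank one. So $\M$ defines $\Z$ by Lemma \ref{moving}, a contradiction.
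\end{proof}

\section{Application: hyperbolic groups and discrete groups}\label{applications}

\begin{cor}\label{hyperbolic}
Let $\Gamma<GL_n(\Qp)$ be finitely generated. Then $(\Qp,\Gamma)$ defines $\Z$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Gamma$ is acylindrically hyperbolic, for instance non-abelian free or non-elementary hyperbolic;
\item $\Gamma$ is not virtually diagonalisable and has no subgroup isomorphic to $\Z^2$;
\item $\Gamma$ is not virtually diagonalisable and $n=2$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By \cite{DGO} and \cite{Osin}, $\Gamma$ has a subgroup $H=\Phi\times K$, with $\Phi$ free of rank two and $K$ finite, such that $H\cap\gamma H\gamma^{-1}$ is finite for all $\gamma\notin H$. So the centraliser in $\Gamma$ of a nontrivial element of $\Phi$ lies in $H$, and is virtually cyclic. Apply Theorem \ref{maintheorem}(e).

(ii) By the Tits alternative, (a) or (e) holds.

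(iii) A connected algebraic subgroup of $GL_2$ is solvable or contains $SL_2$. So (a) or (d) holds.
\end{proof}

\begin{cor}
A finitely generated subgroup of $GL_n(\Qp)$ is virtually diagonalisable, or has a subgroup $\Gamma'$ with at most two generators such that $(\Qp,\Gamma')$ defines $\Z$.
\end{cor}
\begin{proof}
If the group has a free subgroup of rank two, apply Corollary \ref{hyperbolic} to that subgroup. Otherwise it is virtually solvable. By the proof of Theorem \ref{maintheorem}(a), it is then virtually diagonalisable or has a non-diagonalisable element $g$. In the second case take $\Gamma'=\langle g\rangle$.
\end{proof}

For discrete groups we obtain the $p$-adic counterpart of the classification in \cite{HWX}. The structures $(\Qp,q^\Z)$ that appear in it are axiomatised in \cite[Theorem 2.2]{M1}.

\begin{cor}
Let $\Gamma<GL_n(\Qp)$ be infinite, finitely generated and discrete. Then $(\Qp,\Gamma)$ defines $\Z$, or is interdefinable with $(\Qp,q^\Z)$ for some $q\in\Qp^*$ of positive valuation.
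\end{cor}
\begin{proof}
Assume that $\Z$ is not definable. By Theorem \ref{maintheorem}(b), a definable subgroup of finite index of $\Gamma$ is conjugate, over a finite Galois extension $L$, to an infinite discrete group $A<(L^*)^n$. By Lemma \ref{indexed}, $A\subset P_L^n$, and $P_L$ has rank one and contains an element $\mu$ of positive valuation.

The automorphisms of $L/\Qp$ are definable, so they preserve $P_L$. Hence the norm $q$ of $\mu$ lies in $P_L$. Therefore $q^\Z$ is definable, and it has finite index in $P_L$.

Conversely, every subgroup of $\Z^n$ is definable in $(\Z,+)$. So $A\cap(q^\Z)^n$ is definable in $(\Qp,q^\Z)$. The group $\Gamma$ is a finite union of cosets of a conjugate of this group.
\end{proof}

\begin{Remark}
We have not proved that every finitely generated $\Gamma$ that is not virtually diagonalisable defines $\Z$. If $\Gamma$ were a counterexample, Theorem \ref{maintheorem} could be applied to its image $\Delta$ in a simple quotient. Then $\Delta$ would be a finitely generated, Zariski dense, non-discrete subgroup of a simple group of rank at least two, with the following three properties:
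\begin{itemize}
\item all its elements are diagonalisable;
\item one of its elements has a transcendental trace;
\item each of its non-abelian free subgroups meets nontrivially a copy of $\Z^2$ in $\Delta$.
\end{itemize}
We do not know whether such a group exists. If none does, conditions (a)--(e) can be removed from the theorem. We also leave open the classification of the expansions by non-discrete diagonalisable groups for $n\geq2$.
\end{Remark}

\end{document}
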